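\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Graphs with symplectic parameters]{The $2$-ranks and critical groups of graphs with symplectic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly regular graph with the parameters of the symplectic graph $Sp(2m,2)$ has even $2$-rank between $2m$ and $2^{2m-1}-2^{m-1}-2$. The longest run of values known to occur had length linear in $m$. We show that every even value from $2m$ to $2^{2m-1}-2^m$ occurs, which is all but a proportion $O(2^{-m})$ of the feasible ones. The same is done for the two families of graphs that come from regular graphical Hadamard matrices. We also determine the order of growth of the number of critical groups: the graphs with the parameters of $Sp(2m,2)$ have $2^{2m^2-\Theta(m\log m)}$ of them, and the Hadamard matrices of order $2^t$ have $2^{t^2/2-\Theta(t\log t)}$ Smith normal forms.
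\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a connected graph, regular of degree $k$, with adjacency matrix $A$. The \emph{$2$-rank} of $\Gamma$ is the rank of $A$ over $\F$, an even number because $A$ is alternating. The \emph{critical group} $K(\Gamma)$ is the torsion part of the cokernel of the Laplacian $L=kI-A$, regarded as an integer matrix. Strongly regular graphs with equal parameters have equal spectra, but they need not agree in either of these invariants. It is therefore natural to fix the parameters and ask which values the invariants take. We consider this question for the parameters
\[
P_0(m)=(2^{2m}-1,\ 2^{2m-1},\ 2^{2m-2},\ 2^{2m-2})
\]
of the symplectic graph $Sp(2m,2)$, and for the related parameters
\[
P_\pm(m)=(2^{2m},\ 2^{2m-1}\pm2^{m-1},\ 2^{2m-2}\pm2^{m-1},\ 2^{2m-2}\pm2^{m-1}).
\]

The $p$-ranks of strongly regular graphs were studied by Brouwer and van Eijl \cite{BvE}. Peeters \cite{Peeters} proved that $Sp(2m,2)$ is the only graph with parameters $P_0(m)$ and the least possible $2$-rank, $2m$. By \cite{HPR} and \cite{AH}, the $2$-rank lies in $[2m,\,2^{2m-1}-2^{m-1}-2]$ for $P_0(m)$ and in $[2m+2,\,2^{2m-1}-2^{m-1}]$ for $P_\pm(m)$. The problem of deciding which even numbers in these intervals occur was taken up by Abiad and Haemers \cite{AH}, and then by Abiad, Butler and Haemers \cite{ABH}. Using a computer search for $m=3$ and Kronecker products, the latter authors realized the even values up to $2m+18\lfloor m/3\rfloor$ for $P_0(m)$, and up to $2$ more than this for $P_\pm(m)$.

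Critical groups have been computed for several individual families, among them the Paley graphs \cite{CSX}, the Peisert graphs \cite{Sin} and the polar graphs \cite{PS}. The extent to which the parameters control the group is examined in \cite{Ducey}. For our graphs the question is tied to the older one of integral equivalence of Hadamard matrices. Wallis and Wallis \cite{WW} showed that there is at most one Smith normal form in order $4u$ when $u$ is odd and square-free; see also Newman \cite{Newman}. In order $2^t$ the best lower bound known to us is $2^{t-1}-t$, which follows from the determination by Phelps, Rif\`a and Villanueva \cite{PRV} of the possible ranks of Hadamard codes.

The first aim of this paper is to solve the $2$-rank problem up to an exponentially small proportion of the values. Each of the two intervals above contains $2^{2m-2}-2^{m-2}-m$ even numbers, and Theorem~\ref{ranks} realizes all of them except the largest $2^{m-2}-1$. No computer is used. We are not able to reach those last values in general, so the solution is complete only in this asymptotic sense.

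In the final section we count Smith normal forms and critical groups. Here the upper and lower bounds agree up to the constant in the second-order term of the logarithm (Theorem~\ref{count}). In particular, the graphs with parameters $P_0(m)$, which have $v=4^m-1$ vertices, have $v^{(1/2+o(1))\log_2v}$ non-isomorphic critical groups.

\section{Definitions and notation}
\subsection{Graphical Hadamard matrices}
We write $\allone$ for an all-one vector and $J$ for an all-one matrix. For a matrix $H$ with entries $\pm1$ we put $B(H)=\frac12(J-H)$. A Hadamard matrix is \emph{normalized} if its first row and column are equal to $\allone$, and \emph{graphical} if it is symmetric and every diagonal entry is $1$.

The following facts are standard; see \cite[\S4]{ABH}. Let $H$ be graphical of order $4^m$, with $m\ge2$. Conjugation by a diagonal matrix of signs makes $H$ normalized. Then $B(H)$ is the adjacency matrix of an isolated vertex together with a strongly regular graph $\Gamma(H)$ with parameters $P_0(m)$, and every graph with these parameters arises in this way. If $H$ has an eigenvector $v$ with entries $\pm1$ and eigenvalue $\pm2^m$, then $H'=\diag(v)H\diag(v)$ has constant row sums, and $B(H')$ is the adjacency matrix of a strongly regular graph with parameters $P_\mp(m)$.

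\subsection{Elementary divisors and binary codes}
Let $X$ be a nonsingular $n\times n$ integer matrix. For $j\ge0$ set
\[
M_j(X)=\Z^n\cap2^{-j}X\Z^n,
\]
and let $C_j(X)\subseteq\F^n$ be the reduction of $M_j(X)$ modulo $2$ (cf.\ \cite{Lander}). We put $C_{-1}(X)=0$. These codes form an increasing chain. Let
\[
c_j(X)=\dim C_j(X),\qquad e_j(X)=c_j(X)-c_{j-1}(X).
\]
Passing to the Smith normal form shows that $e_j(X)$ is the number of invariant factors of $X$ with $2$-adic valuation $j$. In particular $c_j(X^T)=c_j(X)$. A permutation of the rows of $X$ permutes the coordinates of each $C_j(X)$, while a permutation of the columns leaves these codes unchanged.

\begin{lemma}\label{basic}
Let $H$ be a Hadamard matrix of order $2^t$, with $t\ge1$.
\begin{enumerate}
\item[(i)] The invariant factors of $H$ divide $2^t$, and $e_j(H)=e_{t-j}(H)$ for $0\le j\le t$.
\item[(ii)] $C_0(H)=\langle\allone\rangle$, and $C_j(H)$ is self-orthogonal if $j<t/2$.
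\item[(iii)] If $H$ is normalized and $A$ is $B(H)$ without its first row and column, then $H$ is integrally equivalent to $(1)\oplus2A$.
\item[(iv)] $e_1(H)$ is the rank of the bilinear form $x^TB(H)y$ on the even-weight vectors of $\F^{2^t}$. If $H$ is graphical and $t\ge4$, it is the $2$-rank of $\Gamma(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $H^T=2^tH^{-1}$. For (ii), note that $H\equiv J\pmod2$ and that the inner product of $2^{-j}Hx$ and $2^{-j}Hy$ is $2^{t-2j}\,x\cdot y$. For (iii), subtract the first row from the others and then clear the first row by column operations.

Changing signs of rows and columns of $H$ adds matrices $u\allone^T$ and $\allone u^T$ to $B(H)$ modulo $2$, and this does not affect the form in (iv). So we may take $H$ to be normalized. The form then has matrix $A$ with respect to the weight-two vectors that involve the first coordinate, and (iv) follows from (iii).
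\end{proof}

\section{The critical group of $\Gamma(H)$}
We first reduce the critical group to the Smith normal form of $H$. The method is that of \cite[\S4]{Sin}: one reads off the small elementary divisors of the Laplacian from a congruent matrix, and uses the matrix-tree theorem to turn lower bounds into equalities. For general results on the parts of a critical group that are fixed by the parameters, see \cite{Ducey}.

The nonzero Laplacian eigenvalues of a graph with parameters $P_0(m)$ are $\theta=2^{m-1}(2^m-1)$ and $\theta'=2^{m-1}(2^m+1)$. Their multiplicities are
\[
f=2^{2m-1}-2^{m-1}-1\quad\text{and}\quad g=2^{2m-1}+2^{m-1}-1 .
\]

\begin{theorem}\label{critical}
Let $H$ be a graphical Hadamard matrix of order $n=4^m$, with $m\ge2$. Then
\[
K(\Gamma(H))\cong(\Z/(2^m-1)\Z)^{f-1}\oplus(\Z/(2^m+1)\Z)^{g-1}\oplus\bigoplus_{j=2}^{2m-1}(\Z/2^{j-1}\Z)^{e_j(H)}.
\]
\end{theorem}
\begin{proof}
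Let $A$ and $L$ be the adjacency matrix and the Laplacian of $\Gamma(H)$. By Lemma~\ref{basic}, $A$ has $e_j(H)$ invariant factors equal to $2^{j-1}$ for $1\le j\le2m$, and $e_{2m}(H)=1$. Thus $n-2$ invariant factors of $A$ have valuation less than $2m-1$. Since $L\equiv-A\pmod{2^{2m-1}}$, the invariant factors of $L$ with valuation less than $2m-1$ have the same valuations as those of $A$. As $L$ has rank $n-2$, these are all its nonzero invariant factors. This gives the Sylow $2$-subgroup.

The integer vectors in the $\theta$-eigenspace form a direct summand of $\Z^{n-1}$ of rank $f$, which $L$ annihilates modulo $\theta$. Hence at least $f$ invariant factors of $L$ are divisible by $\theta$. Only one of them is $0$, so $K(\Gamma(H))$ contains $(\Z/\theta\Z)^{f-1}$. In the same way it contains $(\Z/\theta'\Z)^{g-1}$. As $2^m-1$ and $2^m+1$ are coprime, it contains
\[
(\Z/(2^m-1)\Z)^{f-1}\oplus(\Z/(2^m+1)\Z)^{g-1}.
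\]
By the matrix-tree theorem its order is $\theta^f\theta'^g/(n-1)$. The odd part of this number is the order of the subgroup just found, which completes the proof.
\end{proof}

Since $e_0(H)=e_{2m}(H)=1$ and $e_1(H)=e_{2m-1}(H)$, we obtain the following.

\begin{corollary}\label{same}
Two graphs with parameters $P_0(m)$ have isomorphic critical groups if and only if their Hadamard matrices have the same Smith normal form.\qed
\end{corollary}

\section{The elementary divisors of two block matrices}
For square matrices $X$ and $Y$ of the same order, put
\[
D(X,Y)=\begin{bmatrix}X&Y\\X&-Y\end{bmatrix}.
\]
This is a Hadamard matrix whenever $X$ and $Y$ are. Permuting the rows of $Y$ is a familiar way to produce inequivalent matrices and codes of different ranks; see \cite{Orrick} and \cite{PRV}. We need the effect on the whole chain of codes.

\begin{lemma}\label{double}
Let $X$ and $Y$ be nonsingular integer matrices of order $k$, and let $D=D(X,Y)$. For $j\ge0$,
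\begin{equation}\label{formula}
c_j(D)=\dim\bigl(C_j(X)+C_j(Y)\bigr)+\dim\bigl(C_{j-1}(X)\cap C_{j-1}(Y)\bigr).
\end{equation}
If $X=Y$, then $C_j(D)=\{(u,u+w)\mid u\in C_j(X),\ w\in C_{j-1}(X)\}$.
\end{lemma}
\begin{proof}
For $j=0$, reduce $D$ modulo $2$. Let $j\ge1$. If the vector
\[
(p,p')=2^{-j}(Xx+Yy,\ Xx-Yy)
\]
is integral, then $p+p'\in M_{j-1}(X)$ and $p-p'\in M_{j-1}(Y)$. It follows that $M_j(D)$ consists of the vectors
\[
\Bigl(\frac{a+b}2,\ \frac{a-b}2\Bigr),\qquad a\in M_{j-1}(X),\quad b\in M_{j-1}(Y),\quad a\equiv b\pmod2 .
\]
The map $(p,p')\mapsto p+p'$ therefore sends $C_j(D)$ onto $C_{j-1}(X)\cap C_{j-1}(Y)$. The word given by $a$ and $b$ is in the kernel exactly when $a$ and $b$ are even, that is, when $a/2\in M_j(X)$ and $b/2\in M_j(Y)$. So the kernel is $\{(u,u)\mid u\in C_j(X)+C_j(Y)\}$, and \eqref{formula} follows. If $X=Y$, the choice $b=-a$ shows that $(0,w)\in C_j(D)$ for all $w\in C_{j-1}(X)$, which gives the last statement.
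\end{proof}

Let $S_0=(1)$ and $S_{t+1}=D(S_t,S_t)$ be the Sylvester matrices, with the rows of $S_t$ indexed by $\F^t$. By Lemma~\ref{double} and induction, $C_j(S_t)$ is the Reed--Muller code of Boolean functions of degree at most $j$. Hence $e_j(S_t)=\binom tj$.

The opposite extreme to $X=Y$ can always be reached by permuting rows.

\begin{lemma}\label{position}
Let $C$ and $C'$ be self-orthogonal binary codes of the same length, both containing $\allone$. Then $C\cap\pi C'=\langle\allone\rangle$ for some permutation $\pi$ of the coordinates.
\end{lemma}
\begin{proof}
Permute $C'$ so that $E=C\cap C'$ is as small as possible, and suppose that $E$ contains a nonconstant word. Then some vector $w$ of weight $2$ is not orthogonal to $E$. By self-orthogonality $C+C'\subseteq E^\perp$, so $w\notin C+C'$.

The transposition $\tau$ of the two coordinates in the support of $w$ acts by $\tau c=c+(c\cdot w)w$. If $c\in C'$ and $\tau c\in C$, then $(c\cdot w)w\in C+C'$, and so $c\cdot w=0$. Hence $C\cap\tau C'=\{c\in E\mid c\cdot w=0\}$. This is smaller than $E$, a contradiction.
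\end{proof}

\begin{corollary}\label{add}
Let $X$ and $Y$ be Hadamard matrices of order $2^t$, with $t\ge1$. After a suitable permutation of the rows of $Y$, we have $C_j(X)\cap C_j(Y)=\langle\allone\rangle$ for $0\le j<t/2$, and consequently
\[
c_j(D(X,Y))=c_j(X)+c_j(Y)\qquad(1\le j<t/2).
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{position} to $C_j(X)$ and $C_j(Y)$ for the largest $j<t/2$, as we may by Lemma~\ref{basic}(ii). The smaller codes in the two chains then also meet in $\langle\allone\rangle$. Now use \eqref{formula}.
\end{proof}

The matrix $D(X,Y)$ is not graphical, but two rounds of doubling can be arranged symmetrically. Let $U$ and $V$ be graphical Hadamard matrices and let $X$ be an arbitrary Hadamard matrix, all of the same order. Put
\[
W(U,V,X)=\begin{bmatrix}
U&U&X&X\\
U&U&-X&-X\\
X^T&-X^T&V&-V\\
X^T&-X^T&-V&V
\end{bmatrix}.
\]
This is an instance of Craigen's weaving \cite{Craigen}. Interchanging the two middle block columns turns it into
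\begin{equation}\label{twice}
\begin{bmatrix}D_0&D_0\\D_1&-D_1\end{bmatrix}=D(D_0^T,D_1^T)^T,\qquad D_0=D(U,X),\quad D_1=D(X^T,V).
\end{equation}
So $W(U,V,X)$ is a Hadamard matrix, and it is visibly graphical. The point is that $X$ need not be symmetric, so its rows and its columns can be permuted independently.

\begin{lemma}\label{weave}
Let $U$, $V$ and $X$ be as above, of order $2^t$ with $t\ge4$. After suitable permutations of the rows and columns of $X$, the matrix $W=W(U,V,X)$ satisfies
\begin{align*}
e_1(W)&=e_1(U)+e_1(V)+2c_1(X),\\
c_j(W)&=c_j(U)+c_j(V)+2c_j(X)\qquad(2\le j<t/2).
\end{align*}
\end{lemma}
\begin{proof}
Row permutations of $X$ do not change $C_j(X^T)$, and column permutations do not change $C_j(X)$. So by Corollary~\ref{add} we can arrange that
\begin{equation}\label{generic}
C_j(U)\cap C_j(X)=C_j(V)\cap C_j(X^T)=\langle\allone\rangle\qquad(0\le j<t/2).
\end{equation}
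For $1\le j<t/2$ we then have
\[
c_j(D_0)=c_j(U)+c_j(X),\qquad c_j(D_1)=c_j(V)+c_j(X).
\]
Let $E_j=C_j(D_0^T)\cap C_j(D_1^T)$. Since
\[
D_0^T=\begin{bmatrix}U&U\\X^T&-X^T\end{bmatrix}\quad\text{and}\quad D_1^T=\begin{bmatrix}X&X\\V&-V\end{bmatrix},
\]
we have $C_j(D_0^T)\subseteq C_j(U)\oplus C_j(X^T)$ and $C_j(D_1^T)\subseteq C_j(X)\oplus C_j(V)$. By \eqref{generic}, $E_j$ lies in the span of $(\allone,0)$ and $(0,\allone)$ for $j<t/2$.

In each of $D_0^T$ and $D_1^T$, take corresponding columns from the two block columns. Half their sum and half their difference reduce to $(\allone,0)$ and $(0,\allone)$ modulo $2$. Hence $\dim E_j=2$ for $1\le j<t/2$, whereas $\dim E_0=1$. By \eqref{twice} and \eqref{formula},
\[
c_j(W)=c_j(D_0)+c_j(D_1)-\dim E_j+\dim E_{j-1}.
\]
This gives the formula for $2\le j<t/2$. For $j=1$ it gives $c_1(W)=c_1(U)+c_1(V)+2c_1(X)-1$, which is the first formula because $c_1=e_1+1$ for Hadamard matrices.
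\end{proof}

\section{The $2$-ranks}
We define two sequences of sets of Hadamard matrices, starting from $\cH_0=\cG_0=\{(1)\}$. Let $\cH_{t+1}$ consist of all matrices obtained by permuting the rows and columns of some $D(X,Y)$ with $X,Y\in\cH_t$. Let
\[
\cG_{m+1}=\{W(U,V,X)\mid U,V\in\cG_m,\ X\in\cH_{2m}\}.
\]
The members of $\cH_t$ have order $2^t$, and those of $\cG_m$ are graphical of order $4^m$. The only member of $\cG_1$ is
\[
T_1=\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{bmatrix}.
\]
Its $m$-th Kronecker power $T_m$ is a row permutation of $S_{2m}$, so $T_m\in\cH_{2m}$ and $e_1(T_m)=2m$. As $T_{m+1}=W(T_m,T_m,T_m)$, we also have $T_m\in\cG_m$.

The following lemma is a special case of the results of \cite{PRV}, apart from membership of $\cH_t$.

\begin{lemma}\label{half}
For $t\ge3$ there is a matrix $X\in\cH_t$ with $c_1(X)=2^{t-1}$.
\end{lemma}
\begin{proof}
We have $c_1(S_3)=4$. Now use Corollary~\ref{add} and induction.
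\end{proof}

Abiad and Haemers \cite{AH} observed that a Godsil--McKay switching changes the $2$-rank by at most $2$. We shall move through $\cG_m$ by steps with the same property.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(i)] Any two members of $\cH_t$ are joined by a sequence in $\cH_t$ along which each step changes $B(H)$ modulo $2$ by a matrix $uw^T$.
\item[(ii)] Any two members of $\cG_m$ are joined by a sequence in $\cG_m$ along which each step changes $B(H)$ modulo $2$ by a matrix $uw^T+wu^T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Interchanging two rows or two columns is a step of the required kind. So each member of $\cH_{t+1}$ is joined to some $D(X,Y)$ with $X,Y\in\cH_t$. If $B(X)$ changes by $uw^T$, then $B(D(X,Y))$ changes by $(u,u)(w,0)^T$, and similarly for $Y$. By induction all the matrices $D(X,Y)$ are joined to each other.

(ii) If $B(X)$ changes by $uw^T$, then $B(W(U,V,X))$ changes by $\tilde u\tilde w^T+\tilde w\tilde u^T$, where $\tilde u=(u,u,0,0)$ and $\tilde w=(0,0,w,w)$. If $B(U)$ changes by $uw^T+wu^T$, the same holds with $\tilde w=(w,w,0,0)$, and the case of $V$ is similar. The result follows from (i) and induction.
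\end{proof}

\begin{lemma}\label{regular}
Let $H\in\cG_m$, with $m\ge2$. There are strongly regular graphs with parameters $P_+(m)$ and with parameters $P_-(m)$ whose $2$-rank is $e_1(H)+2$.
\end{lemma}
\begin{proof}
The vectors $(1,1,1,-1)$ and $(1,-1,-1,-1)$ are eigenvectors of $T_1$ with eigenvalues $2$ and $-2$. If $Uy=\lambda y$ and $Vy=\lambda y$, then $(y,y,y,-y)$ is an eigenvector of $W(U,V,X)$ with eigenvalue $2\lambda$. By induction, for each of the eigenvalues $\pm2^m$ the members of $\cG_m$ have a common eigenvector $v=(y,y,y,-y)$ with entries $\pm1$. Put $H'=\diag(v)H\diag(v)$. Then $B=B(H')$ is the adjacency matrix of a graph with parameters $P_\mp(m)$.

Take the first column from each of the four block columns of $H$. Their entrywise product is $\allone$, so the product of the corresponding columns of $H'$ is $-\allone$. Thus $Bz=\allone$ over $\F$ for a vector $z$ of weight $4$. It follows that $\ker B$ consists of even-weight vectors, and that the radical of $B$ on the even-weight vectors is $\ker B\oplus\langle z\rangle$. So the rank of $B$ exceeds the rank of this restriction by $2$ (cf.\ \cite[Lemma 2.1]{ABH}). By Lemma~\ref{basic}(iv), the restriction has rank $e_1(H')=e_1(H)$.
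\end{proof}

\begin{theorem}\label{ranks}
Let $m\ge2$, and let $r$ be an even integer with
\[
2m\le r\le2^{2m-1}-2^m .
\]
Then there is a strongly regular graph with parameters $P_0(m)$ and $2$-rank $r$. There are also strongly regular graphs with parameters $P_+(m)$ and with parameters $P_-(m)$ that have $2$-rank $r+2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{basic}(iv) and~\ref{regular}, it suffices to find $H\in\cG_m$ with $e_1(H)=r$.

We first show that the value $2^{2m-1}-2^m$ is attained. For $m=2$ it is attained by $T_2$. Let $m\ge3$ and suppose that $U\in\cG_{m-1}$ has $e_1(U)=2^{2m-3}-2^{m-1}$. By Lemma~\ref{half} there is $X\in\cH_{2m-2}$ with $c_1(X)=2^{2m-3}$. The set $\cH_{2m-2}$ is closed under row and column permutations, so Lemma~\ref{weave} yields $H\in\cG_m$ with
\[
e_1(H)=2(2^{2m-3}-2^{m-1})+2\cdot2^{2m-3}=2^{2m-1}-2^m .
\]

Now join $T_m$ to $H$ by a sequence as in Lemma~\ref{chain}(ii). By Lemma~\ref{basic}(iv), $e_1$ is even throughout and changes by at most $2$ at each step. It starts at $2m$ and ends at $2^{2m-1}-2^m$, so it takes every even value in between.
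\end{proof}

For $m=3$ the theorem gives precisely the values that were found by computer in \cite{ABH}. For larger $m$ it gives many more.

\begin{example}
For the parameters $P_0(m)$, the table shows the top of the range of $2$-ranks realized in \cite{ABH}, the top of the range in Theorem~\ref{ranks}, and the upper bound.
\[
\begin{array}{l|rrrrr}
m&3&4&5&6&7\\\hline
\text{\cite{ABH}}&24&26&28&48&50\\
\text{Theorem~\ref{ranks}}&24&112&480&1984&8064\\
\text{upper bound}&26&118&494&2014&8126
\end{array}
\]
\end{example}

Any improvement for one value of $m$ is passed on to all larger values. Here is one instance.

\begin{corollary}\label{unital}
Suppose that some $2$-$(28,4,1)$ design has an incidence matrix of $2$-rank $27$. Then for all $m\ge3$, every even $r$ with $2m\le r\le2^{2m-1}-3\cdot2^{m-2}$ is the $2$-rank of a graph with parameters $P_0(m)$.
\end{corollary}
\begin{proof}
Let $N$ be the point-by-block incidence matrix. The block graph has parameters $P_0(3)$ and adjacency matrix $N^TN-4I$. The columns of $N$ span the even-weight code of length $28$, on which the standard inner product has rank $26$. So the block graph has $2$-rank $26$, and with Theorem~\ref{ranks} this settles the case $m=3$.

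Let $m\ge4$. If $r_0$ and $r_1$ are $2$-ranks for $P_0(m-1)$, then Lemmas~\ref{weave} and~\ref{half} show that $r_0+r_1+4^{m-1}$ is a $2$-rank for $P_0(m)$. By induction this gives all even numbers from $4(m-1)+4^{m-1}$ to $2^{2m-1}-3\cdot2^{m-2}$. The smaller values are covered by Theorem~\ref{ranks}.
\end{proof}

To our knowledge, designs of $2$-rank $27$ appear in Kr\v{c}adinac's computer enumeration \cite{Krcadinac}. Their block graphs would then supply the value $26$ that is left open for $P_0(3)$ in \cite{ABH}. We have not rechecked that enumeration, and nothing else in this paper depends on it.

\section{The number of Smith normal forms and of critical groups}
To produce many Smith normal forms we shall adjust the numbers $c_1,c_2,\dots$ one at a time. The first step is to vary $c_j$ without disturbing its predecessors.

\begin{lemma}\label{cube}
Let $j\ge1$. For $0\le q\le\binom{2j}{j-1}$ there is a Hadamard matrix $Y_{j,q}$ of order $2^{2j+2}$ such that
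\[
c_i(Y_{j,q})=c_i(S_{2j+2})+\binom{2j}{i-1}\quad(1\le i<j),\qquad c_j(Y_{j,q})=c_j(S_{2j+2})+q .
\]
\end{lemma}
\begin{proof}
Index the rows of $S=S_{2j+1}$ by pairs $(x,z)\in\F^{2j}\times\F$. Let $\Omega\subseteq\F^{2j}$ consist of all vectors of weight less than $j-1$ and any $q$ vectors of weight $j-1$. Let $\omega_i$ be the number of vectors in $\Omega$ of weight less than $i$. Form $S'$ from $S$ by interchanging rows $(x,0)$ and $(x,1)$ for each $x\in\Omega$, and put $Y_{j,q}=D(S,S')$.

Let $0\le i\le j$. A word of $C_i(S)$ is a function $\phi(x)+z\psi(x)$ with $\deg\phi\le i$ and $\deg\psi<i$. The interchanges add $1_\Omega\psi$ to it, where $1_\Omega$ is the indicator function of $\Omega$. So the word belongs to $C_i(S')$ if and only if $\deg(1_\Omega\psi)\le i$.

A Boolean function of degree at most $j$ is determined by its values on any Hamming ball of radius $j$. The function $1_\Omega\psi$ vanishes on the ball of radius $j$ about $\allone\in\F^{2j}$. Hence the condition just found is equivalent to the vanishing of $\psi$ on $\Omega$.

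Identify vectors with their supports, so that $\Omega$ is closed under taking subsets. The monomials indexed by members of $\Omega$ are linearly independent on $\Omega$, and the other monomials vanish there. The vanishing of $\psi$ on $\Omega$ therefore amounts to $\omega_i$ independent conditions, and
\[
\dim\bigl(C_i(S)\cap C_i(S')\bigr)=c_i(S)-\omega_i .
\]
For $1\le i\le j$, formula \eqref{formula} now gives
\[
c_i(Y_{j,q})=c_i(S)+\omega_i+c_{i-1}(S)-\omega_{i-1}=c_i(S_{2j+2})+\omega_i-\omega_{i-1}.
\]
Finally, $\omega_i-\omega_{i-1}$ is the number of vectors of weight $i-1$ in $\Omega$.
\end{proof}

\begin{lemma}\label{family}
Let $j\ge1$ and $s\ge2j+2$. There is a set of at least $2^s/(16j)$ Hadamard matrices of order $2^s$ on which $c_1,\dots,c_{j-1}$ are constant and $c_j$ is injective.
\end{lemma}
\begin{proof}
Take $2^{s-2j-2}$ matrices $Y_{j,q}$, with the values of $q$ chosen independently. Combine them in pairs by Corollary~\ref{add}, then combine the results in pairs, and so on. We end with one matrix of order $2^s$, and for $1\le i\le j$ its $c_i$ is the sum of those of the pieces. The sum of the $q$'s can be any integer from $0$ to $2^{s-2j-2}\binom{2j}{j-1}$. Since
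\[
\binom{2j}{j-1}\ge\frac12\binom{2j}{j}\ge\frac{4^j}{4j},
\]
one matrix for each value of the sum gives the required set.
\end{proof}

\begin{theorem}\label{count}
Let $h(t)$ be the number of Smith normal forms of Hadamard matrices of order $2^t$. Let $\kappa(m)$ be the number of isomorphism types of critical groups of strongly regular graphs with parameters $P_0(m)$. Then
\[
\log_2h(t)=\tfrac12t^2-\Theta(t\log t)\qquad\text{and}\qquad\log_2\kappa(m)=2m^2-\Theta(m\log m).
\]
\end{theorem}
\begin{proof}
Put $d=\lfloor(t-1)/2\rfloor$. By Lemma~\ref{basic}, the Smith normal form of a Hadamard matrix of order $2^t$ is determined by the sequence $c_1\le\dots\le c_d$, and $c_d\le2^{t-1}$. Hence
\[
h(t)\le\binom{2^{t-1}+d}{d}\le\frac{2^{td}}{d!}=2^{t^2/2-\Omega(t\log t)}.
\]
By Corollary~\ref{same}, $\kappa(m)\le h(2m)$. This proves both upper bounds.

For the lower bounds let $t$ be large, and put
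\[
\ell=\lceil\log_2t\rceil,\qquad s=t-\ell,\qquad b=\lfloor s/2\rfloor-1 .
\]
For each $j=1,\dots,b$, choose a matrix $X_j$ of order $2^s$ from the set given by Lemma~\ref{family} for that $j$. Add $2^\ell-b$ copies of $S_s$, and combine the resulting $2^\ell$ matrices by repeated use of Corollary~\ref{add}. We obtain a Hadamard matrix $X$ of order $2^t$ with
\[
c_i(X)=\sum_{j=1}^bc_i(X_j)+(2^\ell-b)\,c_i(S_s)\qquad(1\le i\le b).
\]

Consider two different choices of $(X_1,\dots,X_b)$, and let $i$ be the first index at which they differ. In the formula for $c_i(X)$, the terms with $j<i$ agree because the matrices do. The terms with $j>i$ agree because $c_i$ is constant on the $j$-th set. The terms with $j=i$ differ. So different choices give different sequences $(c_1(X),\dots,c_b(X))$, and the number of these sequences is at least
\begin{equation}\label{lower}
\Bigl(\frac{2^s}{16b}\Bigr)^{b}=2^{t^2/2-O(t\log t)}.
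\end{equation}
This is the lower bound for $h(t)$.

Finally take $t=2m-2$ and apply Lemma~\ref{weave} to each such $X$, with $U=V=T_{m-1}$. Since $b<t/2$, we obtain a graphical Hadamard matrix $W$ of order $4^m$ for which $c_i(W)-2c_i(X)$ does not depend on $X$ when $1\le i\le b$. Thus the matrices $W$ have distinct Smith normal forms. By Corollary~\ref{same} and \eqref{lower}, $\kappa(m)\ge2^{2m^2-O(m\log m)}$.
\end{proof}

The critical group is thus a much finer invariant of these graphs than the $2$-rank, which takes fewer than $4^m$ values.

\begin{example}
The matrices $Y_{2,q}$, for $0\le q\le4$, have order $64$, with $c_1=8$ and $c_2=22+q$. Apply Lemma~\ref{weave} with $U=V=T_3$, for which $c_1=7$ and $c_2=22$. We obtain five graphical Hadamard matrices of order $256$ with $e_1=28$ and $e_2=59+2q$. Their graphs all have parameters $(255,128,64,64)$ and $2$-rank $28$. By Theorem~\ref{critical}, the elementary divisor $2$ occurs in their critical groups with multiplicities $59$, $61$, $63$, $65$ and $67$.
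\end{example}

\begin{remark}
We do not know whether the upper bounds $2^{2m-1}-2^{m-1}-2$ and $2^{2m-1}-2^{m-1}$ on the $2$-rank are attained for large $m$. Nor do we have a description of the sequences $(e_j)$ that belong to Hadamard matrices of order $2^t$.
\end{remark}

\end{document}
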